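\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Universal correlations of every order in the q-model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two point correlations of load in the two dimensional q-model are known exactly, and near the critical point they take a scaling form. We determine the large depth behavior of the connected $n$ point correlations, horizontal and vertical, for every $n$ and every non-singular symmetric distribution of fractions. They decay as the power $n-1$ of distance. The scaling function is universal and is a finite sum over trees of heat kernel integrals; for $n=3$ we evaluate it in closed form. The result is uniform as the distance $\delta$ to the critical point vanishes, provided the depth exceeds $\delta^{-2}$ by an arbitrarily small power. In the same regime we find the leading depth dependence of the entire distribution of load on one bead.
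\end{abstract}

\maketitle

\section{Introduction}

In the q-model of Coppersmith {\em et al.} \cite{coppersmith} each bead of a granular pack divides its load at random between the beads that support it. The model has a critical point, at which no load is ever split. Lewandowska, Mathur and Yu \cite{lmy} found how the variance of the load scales near this point. St.~John and Mathur \cite{sm} then computed the horizontal and vertical two point correlations and their scaling forms. They left open the correlations of three or more beads and the evolution of the full distribution of load. We solve both problems in the saturated regime, where the depth is large compared to the vertical correlation length.

Beads sit at the points $z=(x,t)$ with depth $t\ge0$ and $x+t$ even. The loads obey
\begin{equation}
w_x(t+1)=f_{x+1,t}\,w_{x+1}(t)+(1-f_{x-1,t})\,w_{x-1}(t),\qquad w_x(0)=1 .
\label{eq:model}
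\end{equation}
The fractions are independent, with a common distribution $P$ on $[0,1]$ that is symmetric under $f\to1-f$. Put
\begin{equation}
\epsilon=\av{(1-2f)^2},\qquad \delta=1-\epsilon,\qquad \xi=1/\delta,\qquad \chi=\epsilon/\delta .
\end{equation}
The critical point is $\delta=0$, and we assume $\delta>0$. The horizontal and vertical correlation lengths are $\xi$ and $\xi^2$. We write $\kappa$ for a joint cumulant. The connected correlation $\kappa_n(z_1,\dots,z_n)$ is the joint cumulant of the loads on the beads $z_1,\dots,z_n$.

The answer is expressed in terms of trees with directed edges. An $n$-tree has $n$ labeled leaves and $n-1$ unlabeled internal vertices. Each leaf receives one edge. Each internal vertex emits exactly two edges and receives at most two. Let $\mu(T)$ count the internal vertices of $T$ that receive an edge. Let $\varphi_\tau(\alpha)=(2\pi\tau)^{-1/2}e^{-\alpha^2/2\tau}$, and let $E(\alpha,\tau)=(\alpha/\tau)\varphi_\tau(\alpha)$ for $\tau>0$ and $E=0$ otherwise. For distinct points $\zeta_i=(\alpha_i,\tau_i)$ of the half plane $\tau>0$ define
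\begin{equation}
G_n(\zeta_1,\dots,\zeta_n)=\sum_{T}2^{\mu(T)}\int\prod_{v\to v'}E(\zeta_{v'}-\zeta_v)\prod_{v\ {\rm internal}}d^2\zeta_v .
\label{eq:G}
\end{equation}
The sum is over $n$-trees and each internal vertex ranges over the half plane.

Our main result is the following. {\em Fix $n\ge2$, $0<c<1$ and distinct points $\zeta_1,\dots,\zeta_n$. Let $z_i$ be a bead within a bounded distance of $(N\alpha_i,N^2\tau_i)$, beads with equal $\tau_i$ being taken in the same layer. Then as $N\to\infty$}
\begin{equation}
(\delta N)^{n-1}\kappa_n(z_1,\dots,z_n)=(2\epsilon)^{n-1}G_n(\zeta_1,\dots,\zeta_n)+o(1),
\label{eq:main}
\end{equation}
{\em uniformly over all symmetric $P$ with $\delta\ge N^{-1+c}$. The integrals in eq (\ref{eq:G}) converge absolutely and no $G_n$ vanishes identically.}

Since $G_n$ is homogeneous of degree $1-n$ under $(\alpha,\tau)\to(\lambda\alpha,\lambda^2\tau)$, the leading term of $\kappa_n$ is $(2\epsilon)^{n-1}G_n$ evaluated at the points $(x_i\delta,t_i\delta^2)$. Thus the exponents $\nu=1$ and $z=2$ of ref \cite{sm} apply at every order, and the higher moments of $P$ drop out. The case $n=2$ gives the saturated limits found in ref \cite{sm}. We also obtain a bound on $\kappa_n$ when the separations are of different orders, eq (\ref{eq:treebound}), and the relaxation of the load distribution, eq (\ref{eq:relax}).

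Rajesh and Majumdar \cite{rajesh} computed two point correlations away from the critical point. Snoeijer and van Leeuwen \cite{svl1} showed that at infinite depth the loads are independent when $P$ is a beta distribution, and that otherwise correlations generically survive at fourth order. They also studied the approach to infinite depth for uniform $P$ \cite{svl2}. For beta distributions the moment equations are solvable by Bethe ansatz \cite{bc}. For general $P$ the Gaussian fluctuations at large scales are known from work on the random average process \cite{ff,brs}, and similar results hold for the continuum flows that arise near the critical point \cite{hw,yu}. These Gaussian limits do not resolve the higher cumulants. The power $n-1$ and the tree structure are what macroscopic fluctuation theory \cite{mft} predicts for a diffusive system with mobility proportional to the square of the density. For the symmetric exclusion process, connected correlations of all orders were studied in refs \cite{dls,eh}. Our derivation uses no hydrodynamic hypothesis, no integrability and no knowledge of the state at infinite depth.

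\section{Response to a Point Load}

\subsection{Exact Relations}

Let $K_j(y,x)$ be the part of a unit load at $y$ that reaches $x$ after $j$ layers, and $K_j(y,I)$ its sum over $x\in I$. It is the transition probability of a walker that steps left with probability $f$. Its mean is the simple random walk kernel $p_j(x-y)$.

A weighted load $\sum_xu_0(x)w_x(t)$ can be rewritten as $\sum_yu_j(y)w_y(t-j)$. By eq (\ref{eq:model}) the test function $u_j$ evolves upward according to
\begin{equation}
u_{j+1}(y)=fu_j(y-1)+(1-f)u_j(y+1)=(p_1*u_j)(y)+(\tfrac12-f)\,d_j(y),
\label{eq:up}
\end{equation}
where $d_j(y)=u_j(y+1)-u_j(y-1)$ and $f$ belongs to the bead $(y,t-j-1)$. This is the random average process \cite{ff}. Each new value lies between two adjacent old values. Hence the maximum cannot increase and a unimodal function stays unimodal.

Subtracting neighboring instances of eq (\ref{eq:up}) gives
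\begin{equation}
d_{j+1}(x)=(1-f_{x+1})\,d_j(x+1)+f_{x-1}\,d_j(x-1).
\label{eq:dual}
\end{equation}
So the differences follow a second q-model, directed upward, with the same $P$. Call its kernel $K^*$. Taking $u_0$ to be a step we find, for $y<y'$,
\[
\sum_{x'\ge x}[K_j(y',x')-K_j(y,x')]=K^*_j\big(x-1,(y,y')\big).
\]
As a function of $x$ the right side is a test function of the second model, started from the indicator of an interval. It is therefore unimodal, and
\begin{equation}
\sum_x|K_j(y,x)-K_j(y',x)|=2\max_xK^*_j\big(x,(y,y')\big).
\label{eq:tv}
\end{equation}
The same holds with $K$ and $K^*$ exchanged.

Now let $u_0$ be the indicator of one bead. Then $S_j=\sum_yu_j(y)$ is distributed as the load at depth $j$. By eq (\ref{eq:up}) it is a martingale whose increments have conditional variance $(\epsilon/4)\sum d_j^2$. In the same step $\sum u_j^2$ decreases in conditional mean by $(\delta/4)\sum d_j^2$. Therefore
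\begin{equation}
S_j^2+\chi\sum_yu_j(y)^2\quad\mbox{is a martingale with mean }1+\chi=\xi .
\label{eq:variance}
\end{equation}

\subsection{Spreading of the Load}

From now on all depths are at most $N^2$, which can be arranged by rescaling $N$. We put $\theta=\delta N$ and assume $\theta\ge N^c$. All estimates are uniform in $P$ and in the positions of the beads. Constants may depend on $n$ and $c$.

A quantity is called negligible if its mean absolute value is smaller than every power of $1/N$. Adapting the notation of ref \cite{eky}, we write $A\prec B$ or $A=O_\prec(B)$ if $(|A|-N^\eta B)_+$ is negligible for every $\eta>0$. The variables below are bounded by powers of $N$ and the sums have polynomially many terms. Relations $\prec$ can therefore be added, multiplied and averaged. The mean weight of a path of $j$ steps is $2^{-j}$, so paths that stray more than $N^\eta\sqrt j$ from a fixed starting or ending point have negligible total weight. We refer to this fact as locality.

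A window is a run of $\lceil\xi\rceil$ consecutive beads in a layer. Two positions are close if $|y-y'|\le2\xi$. We claim that for a window $I$ and close $y,y'$,
\begin{equation}
K_j(y,I)\prec\frac{\xi}{\sqrt j},\qquad \sum_x|K_j(y,x)-K_j(y',x)|\prec\frac{\xi}{\sqrt j}.
\label{eq:spread}
\end{equation}
By eq (\ref{eq:tv}) it is enough to prove the first bound.

Let $Q=\sum_{m<j}\sum_xK_m(y,x)^2$. Its mean is the expected number of meetings of two walkers that start at $y$ and use the same fractions. Their distance has no drift while they are apart, and has drift $\delta$ while they are together. Their mean distance after $j$ steps is at most $2\sqrt j$. Hence $\av Q\le2\xi\sqrt j$. By convexity this holds for any initial distribution of a unit load, so it also bounds the conditional mean of the part of $Q$ remaining after any layer. Expanding $Q^q$ and conditioning successively (Khas'minskii's argument) gives
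\begin{equation}
\av{Q^q}\le q!\,(2\xi\sqrt j)^q .
\end{equation}

Let $L\ge\xi$, $j=\lceil L^2\rceil$ and $L'=L^{3/4}\xi^{1/4}$. Given an interval $J$ of length $L'$, let $g$ equal one on $J$ and fall linearly to zero over a further distance $L'$. The sum $\sum_xK_j(y,x)g(x)$ has mean $O(L'/L)$. Its deviation from the mean is a sum of martingale differences, one for each fraction, of size $O(K_m(y,x)/L')$. By Burkholder's inequality the deviation is $\prec\sqrt{\xi L}/L'=L'/L$. Thus
\begin{equation}
K_j(y,J)\prec L'/L .
\end{equation}
Suppose now that a load is $\prec\rho L$ on every interval of length $L$. By this bound and locality, $\lceil L^2\rceil$ layers later it is $\prec\rho L'$ on every interval of length $L'$.

To prove eq (\ref{eq:spread}) for a given $j$, fix an integer $R$ and put $L_0=\sqrt{j/2R}$. If $L_0<\xi$ the claim is trivial. Otherwise apply the preceding step $R$ times in succession, ending at layer $j$ and starting with $L=L_0$ and $\rho=1/L_0$. This uses at most $j$ layers. The final length is $\xi(L_0/\xi)^{(3/4)^R}$, which lies between $\xi$ and $N^\eta\xi$ once $R$ is large. This proves eq (\ref{eq:spread}).

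\subsection{Evolution of Test Functions}

Put $b=\lceil\xi^2\rceil$ and $h_\ell(x)=\ell^2/(\ell+|x|)^3$. We need the bounds
\begin{equation}
u_j(y)\prec a\,h_\ell(y-x),\qquad |u_j(y)-u_j(y')|\prec a\,\frac\xi\ell\,h_\ell(y-x)\quad(y,y'\mbox{ close})
\label{eq:legs}
\end{equation}
in three cases. By locality it suffices to prove them with $1/\ell$ in place of $h_\ell$.

(i) {\em A window.} Here $u_j=K_j(\cdot,x)$, $j\ge b$, $\ell=\sqrt j$, $a=1$, and the left sides are averaged over $x$ in a window. The first bound is eq (\ref{eq:spread}). For the second, cut the layers into two halves. Use the second part of eq (\ref{eq:spread}) in the upper half and the first part in the lower half.

(ii) {\em A single bead.} This is case (i) without the average, and with
\begin{equation}
a=1+\xi\max_yK_b(y,x),\qquad 1\le a\le2\xi,\qquad \av a=O(1).
\label{eq:a}
\end{equation}
Here $K_b$ refers to the $b$ layers just above the bead. Indeed $u_b\le a/\xi$, and $u_b$ is negligible outside $N^\eta$ windows. This gives eq (\ref{eq:legs}) directly for $j\le2b$, and through case (i) for larger $j$. To bound $\av a$, note that by eq (\ref{eq:tv}) the maximum is the total variation distance between $K^*_b(x-1,\cdot)$ and $K^*_b(x+1,\cdot)$. This is at most the probability that two walkers started at $x\pm1$ have not met. After averaging over fractions they are independent simple walks until they meet, so the mean is $O(b^{-1/2})$.

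(iii) {\em A spread profile.} Here $u_0=p_k(\cdot-x)$, $k\ge b$, $j\ge0$, $\ell=\sqrt{k+j}$ and $a=1$. For $j\ge k$, cut $u_0$ into windows and use case (i). For $j<k$ the maximum of $u_j$ is $O(k^{-1/2})$. By locality and eq (\ref{eq:spread}) the difference is $\prec\min(1,\xi/\sqrt j)\,(\xi+\sqrt j)/k\le2\xi/k$.

We also need the leading behavior of $u_j$. Let $k_0=\lceil N\xi\rceil$. Then
\begin{equation}
u_j(y)=M\,p_{\ell^2}(y-x)+O_\prec\big(a\,\theta^{-1/4}h_\ell(y-x)\big).
\label{eq:llt}
\end{equation}
This holds in case (iii) with $M=1$ if $k\ge k_0$. It holds in case (ii) with $M=S_{k_0}$ if $\ell\ge N\theta^{-1/4}$. Note that $\av M=1$ and $M\prec a$.

To prove it, label the steps by the age $m$ of the test function, which is $j$ in case (ii) and $k+j$ in case (iii). Start from age $m_0=k_0$ or $m_0=k$ respectively. By eq (\ref{eq:up}), the deviation at age $\ell^2$ from the mean evolution is
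\begin{equation}
\sum_{m=m_0}^{\ell^2-1}\sum_vp_{\ell^2-m-1}(y-v)\,(\tfrac12-f)\,d_m(v).
\label{eq:duhamel}
\end{equation}
Unimodality and eq (\ref{eq:legs}) show that $|d_m|$ summed over a window is $\prec a\xi/m$. The sum of the squares of the terms in eq (\ref{eq:duhamel}) is thus
\[
\prec a^2\sum_m\frac{\xi^2}{m^2}\sum_I\max_{v\in I}p_{\ell^2-m-1}(y-v)^2 ,
\]
where $I$ runs over the $O_\prec(\sqrt m/\xi)$ windows allowed by locality. For $m\le\ell^2/2$ the inner sum is $\prec\sqrt m/(\xi\ell^2)$. For larger $m$ it is $O(\xi^{-1}q^{-1/2}+q^{-1})$ with $q=\ell^2-m$. The total is $\prec a^2\xi/(\ell^2\sqrt{m_0})\le a^2\theta^{-1/2}/\ell^2$. Since $a$ is determined before age $m_0$, Burkholder's inequality bounds eq (\ref{eq:duhamel}) by $a\theta^{-1/4}/\ell$.

This settles case (iii). In case (ii) the mean evolution of $u_{k_0}$ is $Mp_{\ell^2}(y-x)+O_\prec(a\sqrt{k_0}/\ell^2)$, by locality and the gradient bound for $p$. As $\sqrt{k_0}/\ell=O(\theta^{-1/4})$, eq (\ref{eq:llt}) follows.

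\section{Horizontal and Vertical Correlations}

\subsection{Exact Recursion}

Consider $n\ge2$ weighted loads $X_i=\sum_yg_i(y)w_y(t_i)$. We assume that any two of $0,t_1,\dots,t_n$ are equal or differ by at least $b$. We can then cut the pack into slabs of thickness between $b$ and $2b$ so that every $t_i$ is a slab boundary. These slabs are kept fixed in the inductions below.

Take a slab between depths $s<s'$. Call $i$ active if $t_i\ge s'$. For active $i$ let $U_i$ be $g_i$ evolved up to layer $s$, and for inactive $i$ let $U_i=g_i$. Then $X_i=\sum_yU_i(y)w_y(s\wedge t_i)$, where $s\wedge t_i=\min(s,t_i)$. For a set $B$ of indices, let $\Gamma_B$ be the joint cumulant of $U_i(y_i)$, $i\in B$, with respect to the fractions in the slab. The deeper fractions are held fixed.

Let $Z_s$ be the mean of the conditional cumulant of $X_1,\dots,X_n$ given all fractions at depths $\ge s$. Then $Z_0=0$, and $Z_s=\kappa(X_1,\dots,X_n)$ for $s=\max t_i$. To compute $Z_{s'}$ we use the Leonov--Shiryaev formula \cite{ls}. It states that a joint cumulant of products is the sum, over partitions of the factors that connect all the products, of the product of the cumulants of the blocks.

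The factors $U$ are independent of the factors $w$. Such a partition therefore consists of a partition $\pi$ of the $U$'s and a partition $\sigma$ of the $w$'s. The terms in which $\sigma$ has one block add up to $Z_s$. Summing $Z_{s'}-Z_s$ over slabs gives
\begin{equation}
\kappa(X_1,\dots,X_n)=\sum_{\rm slabs}\ \sum_{\pi,\sigma}\ \sum_{y_1,\dots,y_n}
\Big\langle\prod_{B\in\pi}\Gamma_B\Big\rangle\prod_{A\in\sigma}\kappa\big(w_{y_i}(s\wedge t_i):i\in A\big).
\label{eq:recursion}
\end{equation}
Here $\sigma$ has at least two blocks, and the blocks of $\pi$ and $\sigma$ together connect $\{1,\dots,n\}$. Eq (\ref{eq:recursion}) is exact and has only correlations of order less than $n$ on its right side. We call an index linked if its block in $\pi$ has more than one element. Linked indices must be active, and every term has at least two.

\subsection{A Bound at All Separations}

To a weighted load centered at $(x,t)$ we assign a cell $z=(x,t,\lambda)$. The width $\lambda$ is $\xi$ for a bead or a window, and $\xi+\sqrt k$ for the profile $p_k$. Define
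\begin{equation}
D(z,z')=|x-x'|+|t-t'|^{1/2}+\lambda+\lambda',\qquad
H(z_1,\dots,z_n)=\max\prod_{(i,j)}\frac{\xi}{D(z_i,z_j)} .
\end{equation}
The maximum is over spanning trees on $\{1,\dots,n\}$ and the product is over their edges. For one cell $H=1$.

We use two properties of $H$. First, each factor is less than one. So if several subsets together connect all the cells, the product of their $H$'s is at most $H(z_1,\dots,z_n)$. Second, for a set ${\cal Z}$ of cells and $\lambda+|t-s|^{1/2}=O(\ell)$,
\begin{equation}
\sum_yh_\ell(y-x)\,H\big((y,s,\xi),{\cal Z}\big)\prec H\big((x,t,\lambda),{\cal Z}\big).
\label{eq:smooth}
\end{equation}
To see this, note that $H(z,{\cal Z})$ is comparable to $H({\cal Z})\max_{z'\in{\cal Z}}\xi/D(z,z')$. One inequality is immediate. For the other, reattach all neighbors of $z$ in an optimal tree to the nearest of them, which at most doubles each length. It remains to check
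\[
\sum_y\frac{h_\ell(y-x)}{D((y,s,\xi),z')}\prec\frac1{\ell+D(z,z')} .
\]
If $D(z,z')=O(\ell)$ this follows from $h_\ell\le1/\ell$, at the cost of a logarithm. Otherwise split the sum at $|y-x|=D(z,z')/2$. In the near part the denominator is comparable to $D(z,z')$, and in the far part $h_\ell=O(\ell^2/D(z,z')^3)$.

The result of this subsection is
\begin{equation}
\overline{|\kappa_n(z_1,\dots,z_n)|}\prec H(z_1,\dots,z_n).
\label{eq:treebound}
\end{equation}
The bar averages any chosen subset of the beads over windows. The remaining beads are required to be at mutual distances $D\ge\xi N^{c/2}$.

We argue by induction, the case $n=1$ being trivial. For active $i$ put $\ell_i=\sqrt{t_i-s}$. By locality $U_i(y)$ depends, up to a negligible error, only on those slab fractions within $N^\eta\xi$ of $y$. A joint cumulant of two independent groups vanishes. Hence $\Gamma_B$ is negligible unless its arguments lie within $O(N^\eta\xi)$ of each other, in which case $1\prec H(y_i:i\in B)$.

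For a linked index with $t_i>s'$ we may subtract from $U_i(y_i)$ the value of the test function at a nearest bead of layer $s'$, since this does not change $\Gamma_B$. The second bound in eq (\ref{eq:legs}) then gains a factor $\xi/\ell_i$. If $t_i=s'$ that factor is of order one anyway. The amplitudes $a$ of the unaveraged beads are independent up to negligible errors, by locality and the assumed separation. By eq (\ref{eq:a}) their product has bounded mean. Expanding each $\Gamma_B$ in moments we obtain
\begin{equation}
\Big\langle\overline{\prod_B|\Gamma_B|}\Big\rangle\prec
\prod_{i\ {\rm linked}}\frac\xi{\ell_i}\ \prod_{i\ {\rm active}}h_{\ell_i}(y_i-x_i)\ \prod_BH(y_i:i\in B),
\label{eq:Gammabound}
\end{equation}
where $B$ runs over the blocks of active indices.

The right side changes by a bounded factor when a $y_i$ moves within a window. We may therefore average the absolute values of the lower correlations in eq (\ref{eq:recursion}) over windows in their active arguments, and apply the induction hypothesis. The two properties of $H$ then bound the term $(\pi,\sigma)$ of one slab by
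\begin{equation}
O_\prec\Big(H(z_1,\dots,z_n)\prod_{i\ {\rm linked}}\frac{\xi}{\ell_i}\Big).
\label{eq:term}
\end{equation}
The sum of $\xi^2/\ell_i\ell_j$ over slabs is $O(\log N)$, by the Schwarz inequality. This proves eq (\ref{eq:treebound}).

Eqs (\ref{eq:treebound})--(\ref{eq:term}) remain true when some $g_i$ are spread profiles $p_{k_i}$. For such an index use case (iii), with $\ell_i^2=k_i+t_i-s$, if it is active. If it is inactive use eq (\ref{eq:smooth}).

\subsection{Scaling Limit}

We now isolate the leading terms of eq (\ref{eq:recursion}). Put $\gamma_n=2^{-n-3}$ and $\Lambda_n=N\theta^{-\gamma_n}$. Let $g_i=p_{k_i}(\cdot-x_i)$ with $t_i+k_i\le N^2$. Call the family $X_1,\dots,X_n$ admissible if each $k_i$ is either zero or at least $\Lambda_n^2$, and the single beads ($k_i=0$) are at mutual distances at least $\Lambda_n$. All its cells are then at mutual distances at least $\Lambda_n$. The lattice version of $E$ is
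\begin{equation}
e(x,t)=\tfrac12[p_{t-1}(x-1)-p_{t-1}(x+1)]=\frac xt\,p_t(x)\quad(t\ge1),
\end{equation}
with $e=0$ for $t\le0$. We shall show by induction that for an admissible family
\begin{equation}
\kappa(X_1,\dots,X_n)=\chi^{n-1}\sum_T2^{\mu(T)}{\sum}'\prod_{v\to v'}e(\hat z_{v'}-\hat z_v)+O_\prec(\theta^{-\gamma_n}H).
\label{eq:lattice}
\end{equation}
Leaf $i$ is placed at $\hat z_i=(x_i,t_i+k_i)$. The internal vertices run over beads, and the one adjacent to leaf $i$ has depth less than $t_i$. The prime means that certain choices of depths are omitted, regardless of horizontal positions. In each omitted choice the depth of some internal vertex is within $o(N^2)$ of a $t_i$ or of the depth of another internal vertex. For $n=1$ we read eq (\ref{eq:lattice}) as $\av{X_1}=1$.

{\em Discarding terms.} Call a slab bad if it comes within $\Lambda_{n-1}^2$ layers of some $t_i$. Suppose $i$ and $j$ share a block of $\pi$. By locality the term is negligible unless $\ell_i+\ell_j\ge N^{-\eta}\Lambda_n$. Also, the sum of $\xi/\ell_i$ over the bad slabs is $O(\Lambda_{n-1}/\xi)$. By eq (\ref{eq:term}) the bad slabs contribute $O_\prec(H\Lambda_{n-1}/\Lambda_n)=O_\prec(\theta^{-\gamma_n}H)$.

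In the other slabs every active index has $\ell_i\ge\Lambda_{n-1}\ge N\theta^{-1/16}$. A third linked index thus costs a factor $\theta^{-15/16}$. We are left with the terms in which $\pi$ consists of one pair $\{i,j\}$ and singletons. Connectedness then forces $\sigma$ to have two blocks, $\{i\}\cup A$ and $\{j\}\cup A'$.

{\em Decoupling the test functions.} In this step and the next, errors are stated relative to the right side of eq (\ref{eq:Gammabound}). By the previous subsection, a relative error $\theta^{-\gamma}$ contributes $O_\prec(\theta^{-\gamma}H)$ in total.

Let $k_*=\lfloor N^2\theta^{-1/4}\rfloor$ and $s''=s'+k_*$. Since $k_*\ll\Lambda_{n-1}^2$, eq (\ref{eq:llt}) applies to every active test function at layer $s''$. Follow its error term up to layer $s'$. Its size remains $O_\prec(a\theta^{-1/4}h_\ell)$. By eq (\ref{eq:spread}) its differences between close positions are
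\[
\prec\frac{\xi}{\sqrt{k_*}}\,a\,\theta^{-1/4}h_\ell\prec\theta^{-1/8}\,a\,\frac\xi\ell\,h_\ell .
\]
So with relative error $\theta^{-1/8}$ each active test function may be restarted at layer $s''$ from $M$ times its mean.

The factors $M$ depend only on fractions at depths $\ge s''$. They are independent of one another up to negligible errors, because $N^\eta\sqrt{k_0}\ll\Lambda_n$. They have mean one, so they drop out of the average. Next apply eq (\ref{eq:llt}), case (iii), to the restarted functions with $l\ne i,j$. This replaces $\Gamma_{\{l\}}$ by $p_{\ell_l^2}(y_l-x_l)$ with relative error $\theta^{-1/4}$.

{\em The remaining pair.} For the restarted functions, an expansion like eq (\ref{eq:duhamel}) within the slab gives exactly
\begin{equation}
\av{\Gamma_{\{i,j\}}}=\frac\epsilon4\sum_{m=s}^{s'-1}\sum_vp_{m-s}(v-y_i)\,p_{m-s}(v-y_j)\,\av{d^{(i)}(v,m)\,d^{(j)}(v,m)}.
\label{eq:pair}
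\end{equation}
Here $d^{(i)}(v,m)$ is the difference of the $i$th test function between the two beads that support $(v,m)$.

By eq (\ref{eq:dual}), $d^{(i)}$ and $d^{(j)}$ are obtained by applying the same nonnegative kernel $K^*$ to their deterministic values at layer $s''$. Over the range of this kernel those values equal $2e(\hat z_i-(v,m))+O_\prec(\sqrt{k_*}/\ell_i^3)$, and likewise for $j$. Hence, up to negligible terms,
\begin{equation}
d^{(i)}(v,m)=W^*\big[2e(\hat z_i-(v,m))+O_\prec(\theta^{-1/16}\ell_i^{-2})\big],
\end{equation}
where $W^*=\sum_{v'}K^*(v',v)$ is common to $i$ and $j$. It is distributed as the load at a depth comparable to $k_*$. By eqs (\ref{eq:legs}) and (\ref{eq:a}) the mean of $\sum u^2$ at that depth is $\prec\xi/\sqrt{k_*}$. Eq (\ref{eq:variance}) therefore gives $\av{W^{*2}}=\xi[1+O_\prec(\theta^{-7/8})]$.

The product of the two kernels $p$ in eq (\ref{eq:pair}) sums to $O(\xi)$ over the slab. Since $\epsilon\xi=\chi$ we conclude that, with relative error $\theta^{-1/16}$,
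\begin{equation}
\av{\Gamma_{\{i,j\}}}=\chi\sum_{(v,m)\ {\rm in\ slab}}e(\hat z_i-(v,m))\,e(\hat z_j-(v,m))\,p_{m-s}(v-y_i)\,p_{m-s}(v-y_j).
\label{eq:vertex}
\end{equation}
The right side also obeys the bound for this pair in eq (\ref{eq:Gammabound}).

{\em Closing the induction.} In eq (\ref{eq:recursion}) the expression (\ref{eq:vertex}) now multiplies
\[
\kappa\big(w_{y_i}(s),\bar X_l:l\in A\big)\ \kappa\big(w_{y_j}(s),\bar X_l:l\in A'\big).
\]
For inactive $l$, $\bar X_l=X_l$. For active $l$, $\bar X_l$ is the load in layer $s$ weighted by $p_{\ell_l^2}(\cdot-x_l)$, which has the same $\hat z_l$ as $X_l$. Both families are admissible because the slab is not bad. We insert eq (\ref{eq:lattice}) for each. By eq (\ref{eq:treebound}) and the estimate that led to eq (\ref{eq:term}), the total error is $O_\prec(\theta^{-\gamma_{n-1}}H)$.

The sums over $y_i$ and $y_j$ are done with $p_q*e(\cdot,t)=e(\cdot,t+q)$. They join the two smaller trees at a new vertex $(v,m)$, which emits edges to the leaves $i$ and $j$. Conversely, in any $n$-tree with well separated depths the deepest internal vertex emits both its edges to leaves. Removing it recovers the two smaller trees. Unless both are empty there are two ways to assign them to $i$ and $j$, which produces the weight $2^{\mu(T)}$. The configurations missed are those with the deepest vertex in a bad slab or sharing its slab with another vertex, and those omitted in the smaller trees. This proves eq (\ref{eq:lattice}).

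{\em Passing to the continuum.} Both $e$ and $E$ are bounded by a constant times $V(x,t)=1/(x^2+|t|)$. On a horizontal strip of finite height, $V$ is integrable and is bounded away from the origin.

Root an $n$-tree at leaf $1$ and replace every $E$ by $V$. We claim that the amplitude of each branch, as a function of its point of attachment, is integrable on the strip $0<\tau<1$ and bounded away from the leaves of that branch. This is true of a single edge. It is preserved by multiplying branches, since their leaves are distinct. It is preserved by convolution with $V$, as one sees by separating small neighborhoods of the leaves from the rest. Evaluating at $\zeta_1$ shows that eq (\ref{eq:G}) converges absolutely. The same separation shows that $G_n$ is continuous in each argument away from the others.

The beads in eq (\ref{eq:main}) form an admissible family with $H=O(\theta^{1-n})$. The local limit theorem gives $N^2e(N\alpha,N^2\tau)\to2E(\alpha,\tau)$. A sum over beads becomes $(N^3/2)\int d^2\zeta$. Each internal vertex with its two outgoing edges thus yields a factor $2\chi/N$. Almost every configuration is eventually included in the primed sum, and the products of $V$ dominate. Dominated convergence turns eq (\ref{eq:lattice}) into eq (\ref{eq:main}) along any sequence of allowed distributions $P$, and hence uniformly.

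\subsection{The Scaling Functions}

Put $\phi_i(y,s)=\varphi_{\tau_i-s}(\alpha_i-y)$. An edge into leaf $i$ carries $\phi_i'=\partial_y\phi_i$. If $g$ solves the forward heat equation, integration by parts gives
\begin{equation}
\frac d{ds}\int\phi_i\phi_j\,g\,dy=\int\phi_i'\phi_j'\,g\,dy,\qquad
\frac d{ds}\int\phi_1\phi_2\phi_3\,dy=\sum_{i<j}\int\phi_i'\phi_j'\phi_l\,dy,
\label{eq:parts}
\end{equation}
where $l$ is the third index. Write $\varphi_{ij}=\varphi_{|\tau_i-\tau_j|}(\alpha_i-\alpha_j)$, taken as zero at equal depths, and $\psi_{ij}=\varphi_{\tau_i+\tau_j}(\alpha_i-\alpha_j)$.

Taking $g=1$ gives $G_2=\varphi_{12}-\psi_{12}$. For beads at depths $t$ and $t+2\tau$ with horizontal separation $2m$, the leading term of $\kappa_2$ is thus
\begin{equation}
\frac{\chi}{\sqrt{\pi\tau}}\,e^{-m^2/\tau}-\frac{\chi}{\sqrt{\pi(t+\tau)}}\,e^{-m^2/(t+\tau)} .
\end{equation}
For small $\delta$ these are the two contributions found in the saturated regime in ref \cite{sm}.

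For $n=3$ there are three trees, and $G_3=2\sum_{i<j}\int\phi_i'\phi_j'\,G_2((y,s),\zeta_l)\,dy\,ds$. Let $\tau_1\le\tau_2\le\tau_3$ and ${\cal I}=\int dy\prod_i\varphi_{\tau_i}(\alpha_i-y)$. We apply eq (\ref{eq:parts}) to the two terms of $G_2$. The first contributes $2\varphi_{12}\varphi_{13}-2{\cal I}$ from $s<\tau_1$, and $2\varphi_{12}\varphi_{23}-2\varphi_{12}\varphi_{13}$ from $\tau_1<s<\tau_2$. The second contributes $2{\cal I}-2\varphi_{ij}\psi_{il}$ for each pair $i<j$. Altogether
\begin{equation}
G_3=2\varphi_{12}\varphi_{23}-2\big(\varphi_{12}\psi_{13}+\varphi_{13}\psi_{12}+\varphi_{23}\psi_{12}\big)+4{\cal I}.
\end{equation}
Within one layer only the Gaussian integral ${\cal I}$ survives, and the leading term of $\kappa_3$ is
\begin{equation}
\frac{8\chi^2}{\sqrt3\,\pi t}\exp\Big[-\frac1{6t}\sum_{i<j}(x_i-x_j)^2\Big].
\end{equation}
The horizontal three point correlation is therefore positive, although pairs are anti-correlated.

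It remains to show that no $G_n$ vanishes identically. For a set ${\cal Z}$ of points let $G^{(m)}(\zeta;{\cal Z})=\sum\prod_{l=1}^mG(\zeta,A_l)$. The sum is over ordered decompositions of ${\cal Z}$ into $m$ possibly empty sets, with $G(\zeta)=1$.

Let $\zeta$ approach $\zeta'\in{\cal Z}$ vertically, at distance $\tau\to0$. The trees in which $\zeta$ and $\zeta'$ are attached to the same vertex contribute $\varphi_\tau(0)[G^{(2)}(\zeta';{\cal Z}\setminus\zeta')+o(1)]$ to $G(\zeta,{\cal Z})$, by continuity and the formula for $G_2$. In every other tree the path from $\zeta$ to $\zeta'$ has at least three edges. Where this path stays near $\zeta'$ the side branches are bounded, and a convolution of three or more factors $V$ is $O(\log(1/\tau))$. Elsewhere some edge of the path is long, and cutting it leaves two bounded integrals. Consequently
\[
G^{(m)}(\zeta;{\cal Z})/\varphi_\tau(0)\to m\,G^{(m+1)}(\zeta';{\cal Z}\setminus\zeta').
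\]
Starting from $G_n=G^{(1)}$, a succession of $n-1$ such limits ends with $(n-1)!\ne0$. This completes the proof of the main result.

\section{Distribution of Load}

By eq (\ref{eq:variance}) the martingale $S_t$ converges in mean square. Its limit $W$ is distributed as the load at infinite depth. Let $F$ be any function with $|F''|\le\delta$ and $|F'''|\le\delta^2$, a normalization suited to loads of order $\xi$. We show that for $\theta=\delta\sqrt t\ge t^{c/2}$ and every $\eta>0$,
\begin{equation}
\av{F(w(t))}=\av{F(W)}-\frac{\chi}{2\sqrt{\pi t}}\,\av{W^2F''(W)}+O(\theta^{-5/4+\eta}),
\label{eq:relax}
\end{equation}
uniformly in $P$ and $F$.

Take $N=\sqrt t$. Eqs (\ref{eq:legs}) and (\ref{eq:a}) give $\|S_t\|_q\prec\xi^{1-1/q}$ for the $L^q$ norms with $q=2,3$. By the window bound used after eq (\ref{eq:duhamel}), the sum of $d^2$ over all positions and over the ages from $j$ to $2j$ is $\prec a^2\xi/\sqrt j$, with $N^2=2j$. Burkholder's inequality, summed over $j=t,2t,4t,\dots$, yields
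\begin{equation}
\|W-S_t\|_q\prec\xi^{1-1/q}\,\theta^{-1/2}.
\label{eq:tail}
\end{equation}

Given the first $t$ steps, $W-S_t$ has mean zero. By eq (\ref{eq:variance}) it has variance $\chi\sum u_t^2$, since $\av{\sum u_j^2}\to0$. Taylor's theorem and eq (\ref{eq:tail}) therefore give
\[
\av{F(W)}-\av{F(S_t)}=\frac\chi2\Big\langle F''(S_t)\sum_yu_t(y)^2\Big\rangle+O_\prec(\theta^{-3/2}).
\]
Eq (\ref{eq:llt}) and $\sum p_t^2=(\pi t)^{-1/2}[1+O(1/t)]$ imply
\[
\sum_yu_t(y)^2=\frac{S_t^2}{\sqrt{\pi t}}+O_\prec\Big(\frac{a^2\theta^{-1/4}}{N}\Big).
\]
As $\av{a^2}=O(\xi)$, the last error contributes $O_\prec(\theta^{-5/4})$. Finally, the derivative of $w^2F''(w)$ is bounded by $2\delta w+\delta^2w^2$. By H\"older's inequality and eq (\ref{eq:tail}), replacing $S_t$ by $W$ in the main term costs $O_\prec(\theta^{-3/2})$. This proves eq (\ref{eq:relax}).

In terms of the distribution $\Pi(w,t)$ of the load, and in the weak sense just specified,
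\begin{equation}
\Pi(w,t)\simeq\Pi(w,\infty)-\frac{\chi}{2\sqrt{\pi t}}\,\frac{\partial^2}{\partial w^2}\big[w^2\,\Pi(w,\infty)\big].
\end{equation}
The limiting distribution depends on the details of $P$, but the operator that describes the approach to it depends only on $\chi$.

\section{Conclusion}

We have found the leading behavior of all connected correlations of the two dimensional q-model in the saturated regime, together with the relaxation of the load distribution. A single parameter of the distribution of fractions controls both, uniformly as the critical point is approached.

Two questions remain. Our estimates lose an arbitrarily small power of the depth, so they do not reach the crossover $t\delta^2\sim1$, where ref \cite{sm} gives the two point function exactly. There the terms of eq (\ref{eq:recursion}) with four or more linked indices are no longer suppressed. Second, we have treated each order $n$ separately. It would be useful to control the growth with $n$ well enough to sum the tree expansion.

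\end{document}
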